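\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\PC}{\overline{\mathcal P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A characterisation of perfect stability for symmetrisable parameters, with applications to inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Pikhurko, Sharifzadeh and Staden gave a sufficient condition for a symmetrisable graph parameter to be perfectly stable, and conjectured that the inducibility problem is perfectly stable for every complete partite graph $F$. We give a condition that is both necessary and sufficient. We show that the conjecture holds whenever $F$ has at most one part of size one or has no part of size two, but fails for infinitely many $F$. We also find the best statement valid for all $F$: the edit distance of a large graph from the complete partite graphs is at most a constant times the square root of its deficit in the density of $F$, and the exponent $1/2$ cannot be improved.
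\end{abstract}

\section{Introduction and notation}

Zykov's symmetrisation~\cite{Zykov} takes two non-adjacent vertices and gives one of them the neighbourhood of the other. For many graph parameters this can be done without decreasing the parameter, and repeating the operation shows that some extremal graph is complete partite. By itself, the argument says nothing about the other extremal graphs, or about nearly extremal ones.

Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS} showed that much more can often be extracted from it. They proved that a symmetrisable parameter is \emph{perfectly stable} if its limit problem has finitely many solutions and all of these are `strict'. In this paper we determine exactly which symmetrisable parameters are perfectly stable. We then use this to settle their conjecture on the inducibility of complete partite graphs.

\subsection{The statement of the main result}

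Fix $k\ge3$ and a real function $\gamma$ on the isomorphism classes of $k$-vertex graphs. For a graph $G$ of order $n\ge k$ let
\[
\Lambda(G):=\sum_{X\in\binom{V(G)}k}\gamma(G[X]),\qquad \lambda(G):=\binom nk^{-1}\Lambda(G),
\]
and let $\lambda(G,v)$ be the average of $\gamma(G[X])$ over the $k$-sets $X$ containing the vertex $v$. Write $\lambda(n)$ for the maximum of $\lambda$ over $n$-vertex graphs, and $\lmax:=\lim_{n\to\infty}\lambda(n)$. For graphs on the same $n$ vertices put $\rho(G,H):=2|E(G)\triangle E(H)|/n^2$. Let $d(G)$ be the minimum of $\rho(G,H)$ over complete partite graphs $H$ on $V(G)$. The next two definitions are from~\cite{LPSS}.

\begin{definition}[Symmetrisability]
The parameter $\lambda$ is \emph{symmetrisable} if, for each $\eps>0$, the following hold for all graphs $G$ of sufficiently large order $n$.
\begin{itemize}
\item[(Sym1)] One can turn $G$ into a complete partite graph by steps that do not decrease $\lambda$ and change fewer than $\eps\binom n2$ pairs each.
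\item[(Sym2)] If $G-z$ is complete partite, then one can make $z$ complete or empty to every part of $G-z$ by steps that do not decrease $\lambda$ and change at most $\eps(n-1)$ pairs each, all containing $z$.
\end{itemize}
\end{definition}

\begin{definition}[Perfect stability]
The parameter $\lambda$ is \emph{perfectly stable} if there is $C>0$ such that $d(G)\le C(\lambda(n)-\lambda(G))$ for all graphs $G$ of order $n\ge C$.
\end{definition}

Let $\PC$ be the set of sequences $\V x=(x_1,x_2,\dots)$ with $x_1\ge x_2\ge\dots\ge0$ and $x_0:=1-\sum_{i\ge1}x_i\ge0$. Put $\supp(\V x):=\{i\ge1:x_i>0\}$ and $\supp^*(\V x):=\{i\ge0:x_i>0\}$. The \emph{realisation} $G_{n,\V x}$ has $n$ vertices, divided into classes $V_i$ of size $\lfloor x_in\rfloor$ for $i\ge1$ and a remaining class $V_0$. Two of its vertices are non-adjacent exactly when they lie in the same class $V_i$ with $i\ge1$.

Graph sequences are indexed by their order, which runs through an infinite set of integers. We write $G_n\to\V x$ if $\rho(G_n,G_{n,\V x})\to0$ for a suitable labelling of the vertices.

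A \emph{sample} from $\V x$ is a random graph whose vertices receive independent labels, equal to $i\ge0$ with probability $x_i$, two vertices being non-adjacent exactly when they have the same non-zero label. We need three expectations.
\begin{itemize}
\item $\lambda(\V x)$ is the expected value of $\gamma$ on a $k$-vertex sample. We call $\V x$ a \emph{maximiser} if $\lambda(\V x)=\lmax$, and write $\OPT$ for the set of maximisers.
\item For $i,j\in\{0\}\cup\supp(\V x)$, prescribe the labels of two vertices to be $i$ and $j$, and sample the other $k-2$ labels. Then $\nabla_{ij}\lambda(\V x)$ is the expected decrease in $\gamma$ when the adjacency of these two vertices is flipped.
\item An \emph{attachment} is a vector $\V y=(y_0,y_1,\dots)$ with $0\le y_i\le x_i$. It describes a vertex with about $y_in$ \emph{non-neighbours} in $V_i$. Add a new vertex to a $(k-1)$-vertex sample, making it non-adjacent to each vertex of label $i$ independently with probability $y_i/x_i$. Then $\lambda(\V x;\V y)$ is the expected value of $\gamma$ on this graph.
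\end{itemize}
An attachment $\V y$ is \emph{optimal} if $\lambda(\V x;\V y)=\lmax$, and \emph{pure} if $y_i\in\{0,x_i\}$ for all $i\ge1$. The \emph{canonical} attachments are $\V e^0:=\V 0$, which describes a universal vertex, and, for $i\in\supp(\V x)$, the vector $\V e^i$ whose only non-zero coordinate is $y_i=x_i$. For $\V x\in\OPT$ let
\[
I(\V x):=\{i\in\{0\}\cup\supp(\V x):\V e^i\text{ is optimal}\}.
\]
This set always contains $\supp^*(\V x)$, but it may contain $0$ even when $x_0=0$.

\begin{theorem}\label{thm-main}
A symmetrisable parameter $\lambda$ is perfectly stable if and only if every $\V x\in\OPT$ has the following properties.
\begin{itemize}
\item[(C1)] The set $\supp(\V x)$ is finite, and $\nabla_{ij}\lambda(\V x)>0$ for all $i\in I(\V x)$ and $j\in\supp^*(\V x)$.
\item[(C2)] Every optimal pure attachment is canonical.
\item[(C3)] If $x_0=0$, $0\in I(\V x)$ and $\nabla_{00}\lambda(\V x)=0$, then every sequence of complete partite graphs $H_n\to\V x$, where $H_n$ has $s_n\ge3$ singleton parts, satisfies
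\[
\liminf_{n\to\infty}\,\frac{n^2}{s_n^2}\,\bigl(\lambda(n)-\lambda(H_n)\bigr)>0 .
\]
\end{itemize}
\end{theorem}

The main theorem of~\cite{LPSS} assumes that $\OPT$ is finite and that $\lambda$ is strict. Strictness asks for a uniform positive lower bound on $\nabla_{ij}\lambda(\V x)$ for $i,j\in\supp^*(\V x)$. It also asks that $\lmax-\lambda(\V x;\V y)$, for pure $\V y$, is at least a constant times the distance from $\V y$ to $\{\V e^i:i\in\supp^*(\V x)\}$. The first requirement forces finite support (see~\eqref{eq-tail} below). The second then gives (C2) and $I(\V x)=\supp^*(\V x)$, so (C1) holds and (C3) is vacuous. Thus Theorem~\ref{thm-main} contains that result and shows that the finiteness of $\OPT$ is not needed in it. A related sufficient condition, for blow-ups of a fixed graph, is due to Pikhurko, Slia\v can and Tyros~\cite{PST}.

\subsection{Applications to inducibility}

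Let $p(F,G)$ be the proportion of $v(F)$-subsets of $V(G)$ that induce $F$, and let $p(F,\V x)$ be the probability that a $v(F)$-vertex sample from $\V x$ is isomorphic to $F$. The \emph{inducibility problem} for $F$ is to maximise $p(F,\cdot)$. For complete partite $F$ this parameter is symmetrisable, by the arguments of Brown and Sidorenko~\cite{BS} and Schelp and Thomason~\cite{ST}; see~\cite[Section~6]{LPSS}. It was conjectured in~\cite{LPSS} that it is always perfectly stable.

The conjecture was verified in~\cite{LPSS} for complete bipartite graphs, for $K_{2,1,1,1}$ and $K_{3,1,1}$, and for graphs with $r$ parts of equal size $t>1+\log r$. Liu, Ma and Zhu~\cite{LMZ} proved it when the largest and smallest part sizes $a,b$ satisfy $\binom{a-b}2<b$, which includes all Tur\'an graphs. The remaining $6$-vertex cases were settled by Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun~\cite{Six}. In all these cases the maximisers are found explicitly. Our next theorem does not require this.

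\begin{theorem}\label{thm-crit}
Let $F$ be a complete partite graph on $k\ge3$ vertices.
\begin{itemize}
\item[(i)] If $F$ has at most one part of size $1$, or has no part of size $2$, then $p(F,\cdot)$ is perfectly stable.
\item[(ii)] Otherwise, obtain $F'$ from $F$ by deleting two parts of size $1$, and $F''$ by deleting one part of size $2$. Call a maximiser $\V x$ \emph{degenerate} if $0\in I(\V x)$ and $p(F',\V x)=p(F'',\V x)$. Then $p(F,\cdot)$ is perfectly stable if and only if every degenerate maximiser has $x_0=0$ and satisfies (C3).
\end{itemize}
\end{theorem}

So the conjecture can fail only through one exact coincidence. This coincidence does occur.

\begin{theorem}\label{thm-counter}
Let $m$ be a sufficiently large integer and put
\[
u:=2m+1,\qquad h:=m(u-2),\qquad R:=\left\lfloor(1-m^{-3/2})\frac{e^u}{u+1}\right\rfloor .
\]
Let $F$ be the complete partite graph with $u^2$ parts of size $1$, $m$ parts of size $2$, $R-h$ parts of size $u$ and $h$ parts of size $u+1$. Let $k:=v(F)$ and $\lambda:=p(F,\cdot)$. Then the unique maximiser has $R+m$ non-zero entries, all equal to $u/k$, and $\lambda$ is not perfectly stable.

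Moreover, there is $c>0$ such that, for all small $\eps>0$ and all $n\ge n_0(\eps)$, some $n$-vertex graph $G$ has $d(G)\ge c\eps$ and $\lambda(n)-\lambda(G)\le\eps^2$.
\end{theorem}

These examples are the worst possible. Call a triple of vertices \emph{bad} if it spans exactly one edge, and let $\tau(G)$ be the number of bad triples divided by $v(G)^3$. A graph is complete partite if and only if it has no bad triple.

\begin{theorem}\label{thm-sqrt}
Let $F$ be any complete partite graph on $k\ge3$ vertices and let $\lambda:=p(F,\cdot)$. There is $C>0$ such that every graph $G$ of order $n\ge C$ satisfies
\[
\tau(G)\le C\,(\lambda(n)-\lambda(G))\qquad\text{and}\qquad d(G)\le C\sqrt{\lambda(n)-\lambda(G)} .
\]
In particular, every sufficiently large extremal graph is complete partite.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec-space} collects basic facts about $\PC$. We prove Theorem~\ref{thm-main} in Section~\ref{sec-main}, and Theorems~\ref{thm-crit}, \ref{thm-sqrt} and~\ref{thm-counter}, in this order, in Section~\ref{sec-app}. Section~\ref{sec-conclude} lists two open questions.

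\section{The partite limit space}\label{sec-space}

From now on $\lambda$ is symmetrisable. We use the following facts from~\cite[Section~2]{LPSS}. (The realisations there are rounded differently, which affects only $o(n)$ vertices.)

\begin{lemma}[\cite{LPSS}]\label{lem-compact}
Every sequence of complete partite graphs of growing order has a subsequence converging to some $\V x\in\PC$. If $G_n\to\V x$, then $\lambda(G_n)\to\lambda(\V x)$. The maximum of $\lambda$ on $\PC$ is attained and equals $\lmax$.
\end{lemma}

Let $G$ be a graph on the vertex set of $G_{n,\V x}$. We say that a vertex $v$ \emph{has attachment $\V y\pm\eps$} if $\sum_{i\ge0}\bigl|\,|V_i\setminus N_G(v)|/n-y_i\bigr|\le\eps$. Suppose that $u$ and $v$ have attachments $\V e^i\pm\eps$ and $\V e^j\pm\eps$. We call the pair $uv$ \emph{right} if it is a non-edge when $i=j\ne0$, and an edge otherwise. If not, it is \emph{wrong}.

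\begin{lemma}\label{lem-count}
Let $\rho(G,G_{n,\V x})\le\eps$.
\begin{itemize}
\item[(i)] If $v$ has attachment $\V y\pm\eps$, then $\lambda(G,v)=\lambda(\V x;\V y)+O(\eps)+o(1)$.
\item[(ii)] If $u,v$ have attachments $\V e^i\pm\eps$ and $\V e^j\pm\eps$, then changing $uv$ from right to wrong decreases $\lambda$ by $\bigl(k(k-1)\nabla_{ij}\lambda(\V x)+O(\eps)+o(1)\bigr)n^{-2}$.
\end{itemize}
The error terms are uniform in $G$ and in the vertices.
\end{lemma}

\begin{proof}
Take a uniformly random $k$-set containing $v$, or containing $u$ and $v$. Up to total variation distance $O(\eps)+o(1)$, it induces the random graph in the definition of $\lambda(\V x;\V y)$, or of $\nabla_{ij}\lambda(\V x)$.
\end{proof}

\begin{lemma}\label{lem-first}
Let $\V x\in\OPT$.
\begin{itemize}
\item[(i)] Every attachment $\V y$ satisfies $\lambda(\V x;\V y)\le\lmax$, and $\supp^*(\V x)\subseteq I(\V x)$.
\item[(ii)] Let $i\in I(\V x)$ and $j\in\supp^*(\V x)$. If $\V y$ is obtained from $\V e^i$ by moving the $j$-th coordinate by $\eps$ into $[0,x_j]$, then
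\[
\lambda(\V x;\V y)=\lmax-(k-1)\eps\nabla_{ij}\lambda(\V x)+O(\eps^2).
\]
In particular, $\nabla_{ij}\lambda(\V x)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $G_{n,\V x}$ a set of $\lfloor\eps n\rfloor$ new vertices, each with attachment $\V y\pm o(1)$. The resulting graph $G$ satisfies
\begin{equation}\label{eq-add}
\lambda(G)=\lmax-k\eps\bigl(\lmax-\lambda(\V x;\V y)\bigr)+O(\eps^2)+o(1).
\end{equation}
This gives the inequality in (i). The inclusion follows since $\lmax=\sum_ix_i\lambda(\V x;\V e^i)$. In (ii), each of the $k-1$ sampled vertices independently has probability $\eps$ of having label $j$ and forming a wrong pair with the new vertex.
\end{proof}

To \emph{spoil} a clique $S$ of size $s\ge3$, choose disjoint sets $S_1,S_2,S_3\subseteq S$ of size $\lfloor s/3\rfloor$ and delete all edges between $S_3$ and $S_1\cup S_2$. A Latin square then gives $\lfloor s/3\rfloor^2\ge s^2/25$ bad triples, no two of which share a pair. Each needs its own edit if the graph is to become complete partite.

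The upper bound in the next lemma uses the pivoting procedure of Ailon, Charikar and Newman~\cite{ACN}.

\begin{lemma}\label{lem-removal}
Every graph $G$ satisfies $2\tau(G)\le d(G)\le5\sqrt{\tau(G)}$.
\end{lemma}

\begin{proof}
A pair lies in at most $n$ triples, so $|\tau(G)-\tau(G')|\le\rho(G,G')/2$. This gives the first inequality.

For the second, let $T>0$ be the number of bad triples and $M:=\sqrt{Tn}$. We edit the complement of $G$ into a disjoint union of cliques. While the current graph has more than $M$ edges, its degrees sum to more than $2M$, so some vertex $v$ lies in at most $\frac{3T}{2M}\deg(v)$ of its bad triples. Turn the closed neighbourhood of $v$ into a clique component and remove it. Every pair edited here forms a bad triple with $v$. When at most $M$ edges remain, delete them all. The total number of edits is at most $\frac{3Tn}{2M}+M=\frac52\sqrt{Tn}$.
\end{proof}

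\section{The proof of Theorem~\ref{thm-main}}\label{sec-main}

For necessity we test perfect stability on small perturbations of realisations. For sufficiency we first replace a counterexample by one that no modification can improve at more than a negligible rate. This is a discrete form of Ekeland's variational principle~\cite{Ekeland}, used in the spirit of the selection principle of Cicalese and Leonardi~\cite{CL}. The structure of such a graph can then be read off one vertex and one pair at a time.

\subsection{Necessity}

Suppose that $\lambda$ is perfectly stable with constant $C$, and let $\V x\in\OPT$. For an attachment $\V y$, let $\Delta(\V y)$ be its $\ell_1$-distance from the set of canonical attachments. We claim that
\begin{equation}\label{eq-linear}
\lmax-\lambda(\V x;\V y)\ge\frac{2}{Ck}\,\Delta(\V y).
\end{equation}

Let $G$ be the graph in~\eqref{eq-add}, and let $H$ be a nearest complete partite graph. Making the new vertices universal shows that $G$ and $H$ differ in at most $2\eps n^2$ pairs. Fix a new vertex $v$, and let $A$ be the set of its old non-neighbours in $H$. For $u\in A$ let $B_u$ be the part of $G_{n,\V x}$ containing $u$. Every vertex of $A\triangle B_u$ forms an edited pair with $u$, so $\sum_{u\in A}|A\triangle B_u|\le4\eps n^2$. Hence either $|A|\le2\sqrt\eps\,n$, or $|A\triangle B_u|\le2\sqrt\eps\,n$ for some $u$.

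In both cases, at least $(\Delta(\V y)-2\sqrt\eps-o(1))n$ pairs between $v$ and the old vertices are edited. Summing over $v$ gives $d(G)\ge2\eps\Delta(\V y)-O(\eps^{3/2})-o(1)$. Compare this with~\eqref{eq-add}, and let $n\to\infty$ and then $\eps\to0$. This proves~\eqref{eq-linear}.

The attachment in Lemma~\ref{lem-first}(ii) has $\Delta(\V y)=\eps$ when $\eps$ is small. So $\nabla_{ij}\lambda(\V x)\ge2/(Ck(k-1))$ for all $i\in I(\V x)$ and $j\in\supp^*(\V x)$. If $\supp(\V x)$ were infinite, then
\begin{equation}\label{eq-tail}
\nabla_{ii}\lambda(\V x)+\nabla_{i,i+1}\lambda(\V x)\to0\qquad\text{as }i\to\infty,
\end{equation}
because the two flips are inverse to each other unless another sampled vertex has label $i$ or $i+1$. This is impossible, so (C1) holds. Now~\eqref{eq-linear} gives (C2).

Finally, let $\V x$ and $H_n$ be as in (C3). Since $x_0=0$, we have $s_n=o(n)$. Obtain $G_n$ from $H_n$ by spoiling the set of singleton parts, so that $d(G_n)\ge2s_n^2/(25n^2)$. Delete the edges one at a time and apply Lemma~\ref{lem-count}(ii). As $\nabla_{00}\lambda(\V x)=0$, we get $\lambda(G_n)=\lambda(H_n)+o(s_n^2/n^2)$. Perfect stability applied to $G_n$ now gives (C3).

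\subsection{Sufficiency}

Call $\V x\in\OPT$ \emph{regular} if $\supp(\V x)$ is finite, every optimal attachment is canonical, and $\nabla_{ij}\lambda(\V x)>0$ for all $i\in I(\V x)$ and $j\in\supp(\V x)$. Nothing is assumed here about $\nabla_{00}\lambda(\V x)$.

\begin{lemma}\label{lem-pure}
A maximiser satisfying (C1) and (C2) is regular.
\end{lemma}

\begin{proof}
The optimal attachments form a compact subset $Y$ of the finite-dimensional box $\prod_j[0,x_j]$. For $i\in I(\V x)$, the point $\V e^i$ is a corner of the box. By (C1) and Lemma~\ref{lem-first}(ii), all inward partial derivatives of $\lambda(\V x;\cdot)$ are negative there, so $\V e^i$ is isolated in $Y$.

Suppose that $Y$ has a non-canonical point $\V y$. Then the canonical and the non-canonical points of $Y$ form two closed sets at $\ell_1$-distance $3\eps>0$, say. Add to $G_{n,\V x}$ a vertex $z$ with attachment $\V y\pm o(1)$, and apply (Sym2) with parameter $\eps$. The value $\lambda(\cdot,z)$ never decreases. So, by Lemma~\ref{lem-count}(i) and compactness, the attachment of $z$ stays within $o(1)$ of $Y$ and ends within $o(1)$ of a pure point of $Y$. That point is canonical by (C2). But the attachment moves by at most $\eps$ in each step, a contradiction.
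\end{proof}

Call a sequence $(G_n)$ \emph{locally extremal} if $d(G_n)\to0$, $\lambda(G_n)\to\lmax$, and there are $\eps_n\to0$ such that
\begin{equation}\label{eq-local}
\lambda(G')\le\lambda(G_n)+\eps_n\,\rho(G_n,G')\qquad\text{for every graph $G'$ on $V(G_n)$.}
\end{equation}

\begin{lemma}\label{lem-select}
If $\lambda$ is not perfectly stable, then there is a locally extremal sequence with $d(G_n)>0$ and $\lambda(n)-\lambda(G_n)=o(d(G_n))$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. There are graphs $J$ of arbitrarily large order $n$ with $\lambda(n)-\lambda(J)<\eps^2d(J)/2$. If $d(J)>2\eps$, apply (Sym1) with parameter $\eps$ and replace $J$ by the first graph along the way with $d\le2\eps$. This graph has $d>\eps$. In either case we now have
\[
0<d(J)\le2\eps\qquad\text{and}\qquad\lambda(n)-\lambda(J)<\eps\,d(J)/2 .
\]
Let $G$ maximise $\lambda(G)-\eps\rho(G,J)$ among graphs on $V(J)$. Then $\lambda(G)\ge\lambda(J)+\eps\rho(G,J)$, so $\rho(G,J)<d(J)/2$. Hence $d(J)/2<d(G)<3\eps$ and $\lambda(n)-\lambda(G)<\eps\,d(G)$. The triangle inequality gives~\eqref{eq-local} for $G$ with constant $\eps$. Now let $\eps\to0$.
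\end{proof}

\begin{lemma}\label{lem-structure}
Suppose that all maximisers are regular, and let $(G_n)$ be locally extremal. Then, along a subsequence, $G_n\to\V x$ for some $\V x\in\OPT$, and there are partitions $V(G_n)=\bigcup_{i\in I(\V x)}U_i$ with $|U_i|=x_in+o(n)$ such that
\begin{itemize}
\item[(i)] $U_i$ is independent for $i\ge1$, and all pairs between different classes are edges;
\item[(ii)] if $0\in I(\V x)$, then every vertex of $U_0$ has $o(n)$ non-neighbours, uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-compact} we may assume that $G_n\to\V x\in\OPT$. Let $v$ be any vertex, and obtain $G'$ by giving $v$ an optimal attachment. Then $\rho(G_n,G')\le2/n$, while
\[
\lambda(G')-\lambda(G_n)=\frac kn\bigl(\lmax-\lambda(G_n,v)+o(1)\bigr).
\]
So~\eqref{eq-local} gives $\lambda(G_n,v)\ge\lmax-o(1)$, uniformly in $v$. By Lemma~\ref{lem-count}(i), compactness and regularity, $v$ has attachment $\V e^i\pm o(1)$ for some $i\in I(\V x)$. Put $v$ in $U_i$. Then (ii) holds. All but $o(n)$ vertices of $V_i$ have attachment $\V e^i\pm o(1)$, so $|U_i\triangle V_i|=o(n)$.

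Correcting a wrong pair in $U_i\times U_j$ increases $\lambda$ by $(k(k-1)\nabla_{ij}\lambda(\V x)+o(1))n^{-2}$, whereas~\eqref{eq-local} allows at most $2\eps_nn^{-2}$. By regularity, for large $n$ all wrong pairs lie inside $U_0$. This gives (i).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm-main}]
Suppose that (C1)--(C3) hold but $\lambda$ is not perfectly stable. Take $(G_n)$ from Lemma~\ref{lem-select}. By Lemma~\ref{lem-pure} we can apply Lemma~\ref{lem-structure} to it. Since $G_n$ is not complete partite, $0\in I(\V x)$ and $U_0$ contains a bad triple.

In particular $U_0$ contains both an edge and a non-edge. By~\eqref{eq-local}, flipping either of them increases $\lambda$ by at most $o(n^{-2})$. So Lemma~\ref{lem-count}(ii) forces $\nabla_{00}\lambda(\V x)=0$, and then $x_0=0$ by (C1).

Obtain $H_n$ by making $U_0$ a clique. Then $H_n\to\V x$, and $H_n$ is complete partite with $s_n:=|U_0|\ge3$ singleton parts. We have $d(G_n)\le s_n^2/n^2$. Adding the missing edges one at a time shows that $\lambda(H_n)=\lambda(G_n)+o(s_n^2/n^2)$. Therefore $\lambda(n)-\lambda(H_n)=o(s_n^2/n^2)$, contradicting (C3).
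\end{proof}

\section{Applications to inducibility}\label{sec-app}

Let $F$ be complete partite with $k$ vertices and $\ell$ parts, of which $f_j$ have size $j$, and let $\lambda:=p(F,\cdot)$. If $F$ is complete or edgeless, then $\lambda(n)=1$ and $1-\lambda(G)$ is at least the density of non-edges or of edges, respectively. So $\lambda$ is perfectly stable. From now on we assume that $2\le\ell<k$.

Let $\V f:=(f_1,\dots,f_k)$, and let $\V 1_j$ be the $j$-th unit vector. For any non-negative summable sequence $\V x=(x_0,x_1,\dots)$, let $P_{\V f}(\V x)$ be the coefficient of $\prod_jt_j^{f_j}$ in
\begin{equation}\label{eq-gf}
e^{t_1x_0}\prod_{i\ge1}\Bigl(1+\sum_{j=1}^k\frac{t_jx_i^j}{j!}\Bigr).
\end{equation}
We use the same notation for other integer vectors, and write $P:=P_{\V f}$. On $\PC$ we have $\lambda(\V x)=k!\,P(\V x)$ and $\lambda(\V x;\V e^i)=(k-1)!\,\partial P/\partial x_i$.

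A \emph{placement} of a complete partite graph in $\V x$ assigns to each part a label in $\supp^*(\V x)$, so that non-zero labels are used at most once and only singleton parts receive the label $0$. The graph has positive density in $\V x$ if and only if it has a placement. We may modify a placement by permuting $\supp(\V x)$, by moving a part to an unused label in $\supp(\V x)$, or, if $x_0>0$, by moving a singleton part to $0$.

Maximising $P$ is known in information theory as the \emph{pattern maximum likelihood} problem~\cite{OSVZ}. Finiteness of the support, and the fact that $x_0=0$ when $f_1\le1$, are known in that setting; see~\cite{OSVZ,AOP} and compare Yuster~\cite{Yuster}. We prove the versions we need.

\subsection{Proof of Theorem~\ref{thm-crit}}

\begin{lemma}\label{lem-regular}
Every maximiser $\V x$ of $p(F,\cdot)$ is regular. If $f_1\le1$, then $0\notin I(\V x)$.
\end{lemma}

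\begin{proof}
\emph{Step 1: the support is finite.} Take the logarithm of~\eqref{eq-gf}. We see that $P$ is a polynomial $Q$ in $\pi_1:=\sum_{i\ge0}x_i$ and $\pi_j:=\sum_{i\ge1}x_i^j$ for $2\le j\le k$. Moreover $\partial Q/\partial\pi_k$ is the non-zero constant $(-1)^{\ell-1}(\ell-1)!/\prod_j(f_j!\,j!^{f_j})$. By Lemma~\ref{lem-first}(i), the quantity
\[
\frac{\partial P}{\partial x_i}=\sum_{j=1}^kj\,x_i^{j-1}\frac{\partial Q}{\partial\pi_j}
\]
is the same for all $i\in\supp(\V x)$. So these $x_i$ are roots of one polynomial of degree $k-1$. As they are summable, $q:=|\supp(\V x)|$ is finite.

\smallskip
\emph{Step 2: if $f_1\le1$, then $0\notin I(\V x)$.} If $f_1=0$, then $\lambda(\V x;\V e^0)=0$. So let $f_1=1$, in which case $q\ge\ell-1$. If $q=\ell-1$, then $x_0>0$. Turning $V_0$ into an independent set then keeps every placement of $F$ and creates new ones, a contradiction. So $q\ge\ell$.

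Let $\V x'$ be $\V x$ with its smallest positive entry $x_q$ replaced by zero, and with $x_0$ unchanged. By~\eqref{eq-gf},
\[
\frac{\partial P}{\partial x_q}-\frac{\partial P}{\partial x_0}=\sum_{j\ge2:\ f_j\ge1}\frac{x_q^{j-1}}{(j-1)!}\Bigl(P_{\V f-\V 1_j}(\V x')-\frac{x_q}{j}P_{\V f-\V 1_1-\V 1_j}(\V x')\Bigr).
\]
A placement of $\ell-2$ parts in $\V x'$ leaves unused a non-zero label of weight at least $x_q$, which can receive the singleton. Hence $P_{\V f-\V 1_j}(\V x')\ge x_qP_{\V f-\V 1_1-\V 1_j}(\V x')>0$. So the displayed sum is positive, and $\lambda(\V x;\V e^0)<\lambda(\V x;\V e^q)=\lmax$.

\smallskip
\emph{Step 3: an optimal attachment $\V y$ has $y_0=0$ and at most one non-zero coordinate.} Suppose that $y_i>0$, where $i\ge0$. Choose a set $W$ containing $y_jn+o(n)$ vertices from each class $V_j$ of the realisation. The sets $V_j\cap W$ and $V_j\setminus W$ are the \emph{types} of vertices; let $\nu$ be their limiting distribution. Let $u$ be the type $V_i\cap W$. Convert $\eps n$ vertices of type $u$ to a new type $v$, whose vertices are non-adjacent to each other and to $W$, and adjacent to everything else.

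The limiting density of $F$ is found by drawing $k$ types from $\nu+\eps(\delta_v-\delta_u)$. The term linear in $\eps$ is $k\eps(\lambda(\V x;\V y)-\lambda(\V x;\V e^i))=0$. So the density is
\[
\lmax+\binom k2\eps^2\,(g_{uu}-2g_{uv}+g_{vv})+O(\eps^3),
\]
where $g_{ab}$ is the probability that two vertices of types $a,b$ and $k-2$ vertices drawn from $\nu$ induce $F$. Thus $g_{uu}-2g_{uv}+g_{vv}\le0$.

Let $D$ be the set of types on which the neighbourhoods of $u$ and $v$ differ. Non-adjacent vertices of $F$ are twins, so in the event counted by $g_{uv}$ the $k-2$ drawn vertices avoid $D$. This shows that $g_{uv}\le g_{vv}$, and hence $g_{uu}\le g_{uv}$.

Define $g^-$ like $g_{uu}$, but with the two vertices of type $u$ taken to be non-adjacent. Then $g^--g_{uv}$ is the probability that the event counted by $g^-$ occurs and some drawn vertex has its type in $D$. If $i\ge1$, then $g_{uu}=g^-$. If $i=0$, then $g_{uu}-g^-=\nabla_{00}\lambda(\V x)\ge0$ by Lemma~\ref{lem-first}(ii). So $g_{uu}\ge g^-\ge g_{uv}$ in both cases, and therefore
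\begin{equation}\label{eq-g}
g_{uu}=g^-=g_{uv}.
\end{equation}

Suppose that $i=0$. Then $x_0>0$, so $f_1\ge2$ by Step~2, and $g_{uu}>0$. By~\eqref{eq-g} we have $g^->0$. So $F$ has a part of size $2$, and the rest of $F$ has a placement. We may move a singleton part of this placement into $V_0\cap W$, which is a type in $D$. Then $g^->g_{uv}$, a contradiction. So $y_0=0$.

Now suppose that $i\ge1$ and $y_j>0$ for some other $j\ge1$. There is a placement of $F$ in which a largest part has label $i$ and another part has label $j$. Since $V_j\cap W$ is a type in $D$, we again get $g^->g_{uv}$, a contradiction.

\smallskip
\emph{Step 4: convexity.} Let $j\in\supp(\V x)$, and let $\varphi(s)$ be $\lambda(\V x;\V y)$ as a function of $s=y_j\in[0,x_j]$, with the other coordinates fixed. In a copy of $F$, all sampled vertices of label $j$ lie in one part, so the new vertex is adjacent to all or to none of them. Hence $\varphi$ is a non-negative combination of powers of $s$ and powers of $x_j-s$. In particular, $\varphi$ is convex.

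By Step~3, a non-canonical optimal attachment has a single non-zero coordinate $y_j\in(0,x_j)$, with $j\ge1$. The corresponding $\varphi$ has an interior maximum, so it is identically $\lmax$. Since $\varphi(0)>0$, the graph $F$ has a singleton part and the rest of $F$ has a placement. We may give the label $j$ to a part of size $a\ge2$. Then $(x_j-s)^a$ has a positive coefficient in $\varphi$, and $\varphi$ is strictly convex, a contradiction. So all optimal attachments are canonical.

Finally, suppose that $\nabla_{ij}\lambda(\V x)=0$ for some $i\in I(\V x)$ and $j\in\supp(\V x)$. Vary the $j$-th coordinate of $\V e^i$. By Lemma~\ref{lem-first}, the convex function $\varphi$ attains its maximum at an endpoint and has derivative zero there. So it is constant, and $s=x_j/2$ gives a non-canonical optimal attachment, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
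By Lemma~\ref{lem-regular} and the symmetry $\nabla_{ij}=\nabla_{ji}$, the only conditions of Theorem~\ref{thm-main} left to check are (C3) and the inequality $\nabla_{00}\lambda(\V x)>0$ when $x_0>0$. Both are vacuous if $0\notin I(\V x)$, which settles the case $f_1\le1$. If $f_1\ge2$, then
\[
\nabla_{00}\lambda(\V x)=p(F',\V x)-p(F'',\V x),
\]
where the second term is omitted if $f_2=0$. The first term is positive, which completes (i). Part (ii) follows because $\nabla_{00}\lambda(\V x)\ge0$ whenever $x_0>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-sqrt}}

By Lemma~\ref{lem-removal} it is enough to prove the bound on $\tau(G)$, and this bound holds if $\lambda$ is perfectly stable. So we may assume that $f_1\ge2$ and $f_2\ge1$. For $\eta\in(0,1)$ put
\[
\chi_\eta(t):=\max(\eta-t,0)^2,\qquad\psi_\eta(G):=\lambda(G)-\eta\,\chi_\eta(\tau(G)).
\]
Thus $\psi_\eta$ gives a small reward for bad triples, which stops growing once $\tau$ reaches $\eta$.

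\begin{claim}\label{cl-psi}
For some $\eta$ and all large $n$, every $n$-vertex graph maximising $\psi_\eta$ is complete partite.
\end{claim}

The claim gives $\psi_\eta(G)\le\lambda(n)-\eta^3$ for every $G$ of large order $n$. Hence
\[
\lambda(n)-\lambda(G)\ge\eta\bigl(\eta^2-\chi_\eta(\tau(G))\bigr)\ge\eta^2\min(\tau(G),\eta)\ge\eta^3\tau(G),
\]
as required.

\begin{proof}[Proof of Claim~\ref{cl-psi}]
Suppose not. Then for every $\eta$ there are arbitrarily large graphs $G$ that maximise $\psi_\eta$ and have $\tau(G)>0$. If $\tau(G)>2\eta$, apply (Sym1) with parameter $\eta$ and pass to the first graph with $\tau\le2\eta$. This graph has $\tau>\eta$, so it also maximises $\psi_\eta$.

We thus obtain $\eta_n\to0$ and graphs $G_n$ maximising $\psi_{\eta_n}$ with $0<\tau(G_n)\le2\eta_n$. This sequence is locally extremal. Indeed, $d(G_n)\to0$ by Lemma~\ref{lem-removal}, we have $\lambda(G_n)\ge\lambda(n)-\eta_n^3$, and $\psi_{\eta_n}-\lambda$ is $\eta_n$-Lipschitz with respect to $\rho$. By Lemma~\ref{lem-regular} we may apply Lemma~\ref{lem-structure}.

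Write $G:=G_n$. It has a bad triple, which must lie in $U_0$. So there are non-adjacent $u,v\in U_0$ for which $D:=N(u)\triangle N(v)$ is non-empty, and $D\subseteq U_0$. Obtain $G^u$ by giving $v$ the neighbourhood of $u$, and define $G^v$ symmetrically. For a graph parameter $g$ write $\delta g:=g(G^u)+g(G^v)-2g(G)$. If $g$ counts induced copies of a fixed graph, then the contributions to $\delta g$ of sets not containing both $u$ and $v$ cancel. In particular,
\[
\delta\tau=-2|D|/n^3 .
\]

A set that contains $u,v$ and induces $F$ in $G$ avoids $D$. So $\delta\Lambda$ is the number of copies of $F$ in $G^u$ that contain $u,v$ and meet $D$, plus the corresponding number for $G^v$. Let $z\in D$, say $z\in N(u)$. In $G^u$ the vertex $z$ is adjacent to the non-adjacent pair $u,v$, and all three vertices have $o(n)$ non-neighbours. The graph obtained from $F$ by deleting a part of size $2$ and a part of size $1$ has positive density in $\V x$. Hence $\{u,v,z\}$ lies in $\Omega(n^{k-3})$ copies of $F$ in $G^u$. Each copy arises from at most $k$ vertices $z$. So $\delta\lambda\ge c|D|/n^3$ for some $c=c(F,\V x)>0$.

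The function $\chi:=\chi_{\eta_n}$ satisfies $|\chi'(t)|\le2$ and $\chi(t')\le\chi(t)+\chi'(t)(t'-t)+(t'-t)^2$ for $t,t'\ge0$. Both $\tau(G^u)$ and $\tau(G^v)$ are within $|D|/n^2$ of $\tau(G)$. Therefore
\[
\delta(\chi\circ\tau)\le\frac{4|D|}{n^3}+\frac{2|D|^2}{n^4}\le\frac{6|D|}{n^3}.
\]
For large $n$ this gives $\delta\psi_{\eta_n}\ge(c-6\eta_n)|D|/n^3>0$, contradicting the choice of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-counter}}

Put $a:=u^2$ and $r:=R+m$. Since $2m+h=mu$, we have $k=a+ur$. It is convenient to scale vectors to have total weight $k$. Let $\V x^*$ have $x_0^*=a$ and $r$ further entries equal to $u$. The main task is to prove the following lemma.

\begin{lemma}\label{lem-opt}
If $m$ is large, then $\V x^*/k$ is the unique maximiser.
\end{lemma}

We first see how it implies the theorem. A placement of $F$ or $F'$ in $\V x^*$ uses all $r$ non-zero labels for the $r$ non-singleton parts. A placement of $F''$ leaves one such label, which may or may not receive a singleton. Thus
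\[
\frac{P_{\V f-2\cdot\V 1_1}(\V x^*)}{P(\V x^*)}=\frac{a(a-1)}{a^2}=\frac{u^2-1}{u^2}=\frac{2m(1+u)}{u^2}=\frac{P_{\V f-\V 1_2}(\V x^*)}{P(\V x^*)} .
\]
So $\V x:=\V x^*/k$ has $x_0>0$ and $\nabla_{00}\lambda(\V x)=0$.

In $G_{n,\V x}$, spoil $\lfloor x_0/(3\eps)\rfloor$ disjoint subsets of $V_0$, each of size $3\lfloor\eps n\rfloor$. The resulting graph $G$ has $d(G)=\Omega(\eps)$. We deleted $O(\eps n^2)$ edges, and by Lemma~\ref{lem-count}(ii) each deletion changes $\lambda$ by $O(\eps)n^{-2}$ when $n$ is large. So $\lambda(n)-\lambda(G)=O(\eps^2)$. Rescaling $\eps$ gives the last assertion of the theorem, which rules out perfect stability.

\begin{proof}[Proof of Lemma~\ref{lem-opt}]
In this proof asymptotic notation refers to $m\to\infty$, and the implied constants are absolute. We write $(z)_j:=z(z-1)\cdots(z-j+1)$.

Let $\V x$ be $k$ times a maximiser. Its support is finite by Lemma~\ref{lem-regular}. Since $P$ is homogeneous of degree $k$, the vector $\V x$ maximises $e^{-\sum_{i\ge0}x_i}P(\V x)$ over \emph{all} non-negative vectors of finite support. By~\eqref{eq-gf},
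\[
P(\V x)=\sum_{\V\mu}\prod_{i\ge0}\frac{x_i^{\mu_i}}{\mu_i!}.
\]
Here the sum is over the vectors $\V\mu$ whose non-zero entries $\mu_i$ with $i\ge1$, together with $\mu_0$ ones, are the part sizes of $F$. Choose $\V\mu$ at random, with probability proportional to its term.

Let $i\in\supp(\V x)$. Replacing $x_i$ by any $z>0$ cannot increase the objective, so
\begin{equation}\label{eq-mgf}
\E\,(z/x_i)^{\mu_i}\le e^{z-x_i}.
\end{equation}
Equality holds at $z=x_i$. Comparing the first two derivatives there gives $\E\mu_i=x_i$ and $\mathrm{Var}\,\mu_i\le x_i$.

\smallskip
\emph{Step 1: large and small labels.} For $i\in\supp(\V x)$ we have $\mu_i\in\{0,1,2,u,u+1\}$. Let $\beta_i:=\Pr(\mu_i\ge u)$, so that $\sum_i\beta_i=R$. The variance bound gives $\beta_i(1-\beta_i)(u-2)^2\le u+1$. So there are two possibilities.
\begin{itemize}
\item $\beta_i\le2/u$, and hence $x_i\le4$. We call $i$ \emph{small}.
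\item $\beta_i\ge1-2/u$, and hence $u-2\le x_i\le u+1$. We call $i$ \emph{large}.
\end{itemize}
Apply~\eqref{eq-mgf} with $z=1$ for large labels and with $z=u$ for small ones. This gives
\begin{equation}\label{eq-beta}
1-\beta_i\le(u+1)^2e^{3-u}\quad(i\text{ large}),\qquad\beta_i\le(ex_i/u)^u\le(11/u)^ux_i^3\quad(i\text{ small}).
\end{equation}
Let $\delta$ be the probability that some small label has $\mu_i\ge u$. Since $k=O(e^u)$, we have
\begin{equation}\label{eq-delta}
\delta\le(11/u)^u\sum_{i\text{ small}}x_i^3\le(11/u)^u\cdot16k\le e^{-10u}.
\end{equation}
Let $q$ be the number of large labels. Then $q\ge R$, because $\delta<1$. Also $q-R\le q(u+1)^2e^{3-u}$ by~\eqref{eq-beta}, so $q-R=O(u)$. Put $t:=q-r$, so that $|t|=O(u)$.

\smallskip
\emph{Step 2: all large entries are equal.} Suppose that $i,j$ are large and $x_i>x_j$. Condition on the unordered pair of values $\{\mu_i,\mu_j\}$, and let $D:=|\mu_i-\mu_j|$. The conditional mean of $\mu_i-\mu_j$ is
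\[
D\tanh\Bigl(\frac D2\log\frac{x_i}{x_j}\Bigr)\le D^2\,\frac{x_i-x_j}{2x_j}.
\]
The unconditional mean is $x_i-x_j$, so $\E D^2\ge2x_j\ge2(u-2)$. But $\E D^2\le1+o(1)$ by~\eqref{eq-beta}, a contradiction.

Let $v$ be the common value of the large entries. Let $\V x'$ consist of $x_0$ and the small entries, and let $w:=k-qv$ be its total weight. Then $w$ is the expected value of $\mu_0+\sum_{i\text{ small}}\mu_i$. With probability at least $1-\delta$, this sum lies between $a-(q-R)$ and $a+2m$. Hence
\begin{equation}\label{eq-vw}
w=a+O(u),\qquad v-u=\frac{a-w-ut}{q}=O(u^3e^{-u}).
\end{equation}

\smallskip
\emph{Step 3: an upper bound on $P(\V x)$.} Consider the terms of $P(\V x)$ in which no small label has $\mu_i\ge u$. Suppose that $j$ parts of size $2$ have small labels. Then exactly $j+t$ large labels are not used by non-singleton parts, and some number $i$ of these receive singletons. Writing $\phi_{j,l}:=P_{l\V 1_1+j\V 1_2}(\V x')$, we obtain
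\[
(1-\delta)P(\V x)=\frac{q!}{Z}\sum_{j}\frac{2^j\,v^{ur-2j}}{(m-j)!\,(j+t)!}\sum_{i=0}^{j+t}\binom{j+t}iv^i\phi_{j,a-i},
\qquad P(\V x^*)=\frac{r!}{Z}\cdot\frac{u^{ur}}{m!}\cdot\frac{a^a}{a!}.
\]
Here $Z:=h!\,(R-h)!\,(u+1)!^h\,u!^{R-h}\,2^m$, and all sums over $j$ run over $\max(0,-t)\le j\le m$.

Let $N:=a-|t|$. Let $p_j$ be the probability that an $N$-vertex sample from $\V x'/w$ has $j$ parts of size $2$ and all its other parts are singletons. Then $\phi_{j,N-2j}=w^Np_j/N!$. The total weight available for one more singleton is at most $w$, so $(l+1)\phi_{j,l+1}\le w\phi_{j,l}$. Since $a-i\ge N-2j>0$, iterating this gives
\[
\phi_{j,a-i}\le\frac{w^{a+2j-i}}{(a-i)!\,(N)_{2j}}\,p_j\le\frac{w^a}{a!}\cdot\frac{w^{2j}}{(N)_{2j}}\Bigl(\frac aw\Bigr)^ip_j .
\]
Put $A:=(v/u)^{ur}e^{r(u-v)}$ and $B:=(w/a)^ae^{a-w}$. Both are at most $1$, with equality only for $v=u$ and for $w=a$, respectively. Using $qv+w=ur+a$ and $P(\V x)\ge P(\V x^*)$, we conclude that
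\begin{equation}\label{eq-key}
1-\delta\le\sum_jp_jc_j,\qquad c_j:=AB\,\frac{q!}{r!}\,e^{-tv}\,\frac{2^j(m)_j}{v^{2j}\,(j+t)!}\cdot\frac{w^{2j}}{(N)_{2j}}\Bigl(1+\frac{va}w\Bigr)^{j+t}.
\end{equation}

We now estimate $c_j$. Let
\[
\theta:=R(u+1)e^{-u}=1-m^{-3/2}+O(ue^{-u}).
\]
Recall that $j,|t|=O(u)$. By~\eqref{eq-vw}, replacing $q!/r!$ by $R^t$ and $v$ by $u$, outside the factor $A\le1$, changes $c_j$ by a factor $1+O(u^4e^{-u})$. We also use the following bounds:
\begin{gather*}
1+ua/w\le(1+u)\max(1,a/w),\qquad 2^j(m)_j\Bigl(\frac{1+u}{u^2}\Bigr)^j\le\frac{(m)_j}{m^j}\le e^{-j(j-1)/(2m)},\\
\frac{a^{2j}}{(N)_{2j}}=e^{O((j^2+t^2)/a)},\qquad B\,(w/a)^s\le e^{s^2/a}\quad\text{for }s\in\{2j,\,j-t\}.
\end{gather*}
The last of these follows by maximising over $w$, the maximum being at $w=a+s$. Since $a\ge m^2$, for $(j,t)\ne(0,0)$ we get
\begin{equation}\label{eq-cj}
c_j\le\frac{\theta^t}{(j+t)!}\exp\Bigl(-\frac{j(j-1)}{2m}+O\Bigl(\frac{j^2+t^2}{m^2}\Bigr)\Bigr).
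\end{equation}

Next, let $p_*:=1-p_0-p_1$. We claim that
\begin{equation}\label{eq-pstar}
p_*\ge p_1^2/25\qquad\text{and}\qquad p_*\ge\sum_{i\text{ small}}(x_i/w)^3 .
\end{equation}
If the sample has exactly one non-edge, then this non-edge is a uniformly random pair. So a fixed set of $\lfloor N/2\rfloor$ vertices spans a non-edge with probability at least $p_1/5$. Two disjoint such sets are independent, which gives the first bound. For the second, consider the event that the first three vertices have the same small label. The first bound implies that $p_1\le0.97$.

\smallskip
\emph{Step 4: $t=0$.} Suppose that $t\ge1$. As $t=O(m)$, we have $e^{O(t^2/m^2)}/t!\le1+O(m^{-2})$. So~\eqref{eq-cj} gives $c_j\le\theta(1+O(m^{-2}))\le1-m^{-3/2}/2$ for every $j$. This contradicts~\eqref{eq-key} and~\eqref{eq-delta}.

Suppose that $t\le-1$, so that $j\ge|t|$. For $j\ge2$, the bound~\eqref{eq-cj} gives
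\[
\log c_j\le2jm^{-3/2}-\frac{j^2}{4m}+O\Bigl(\frac{j^2}{m^2}\Bigr)\le-\frac1{2m},
\]
so $c_j\le1-1/(3m)$. The term $j=1$ occurs only if $t=-1$, and then $c_1\le1+2m^{-3/2}$. Since $p_1\le0.97$, the sum in~\eqref{eq-key} is at most $1+2m^{-3/2}-1/(100m)$. This is again a contradiction.

\smallskip
\emph{Step 5: there are no small labels.} Now $t=0$ and $N=a$, so
\[
c_0=AB,\qquad c_1=AB\kappa,\qquad\text{where}\quad\kappa:=\frac{2m\,w(w+va)}{v^2a(a-1)} .
\]
By~\eqref{eq-cj} we have $c_1\le1+O(m^{-2})$, and $c_j\le1/2$ for $j\ge2$. So~\eqref{eq-key} implies that $p_*=o(1)$.

Let $\xi:=|w-a|/a=O(1/u)$. Then $|v-u|=|w-a|/r\le\xi$ and $B\le e^{-a\xi^2/3}$. The value of $\kappa$ at $(v,w)=(u,a)$ is exactly $1$, so $\kappa=1+O(\xi)$. Therefore
\[
p_0c_0+p_1c_1\le(1-p_*)\exp\bigl(-a\xi^2/3+O(\xi p_1)\bigr)\le(1-p_*)\bigl(1+O(p_1^2/a)\bigr).
\]
Together with~\eqref{eq-key} and~\eqref{eq-pstar}, this gives
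\[
1-\delta\le1-p_*/2+O(p_*/a)\le1-p_*/3 .
\]
On the other hand, \eqref{eq-delta} and~\eqref{eq-pstar} give $\delta\le(11/u)^uw^3p_*\le p_*/4$. Hence $p_*=0$, and by~\eqref{eq-pstar} there are no small labels.

Now $\delta=0$ and $p_0=1$, so~\eqref{eq-key} reads $AB\ge1$. Thus $v=u$ and $w=a$, that is, $\V x=\V x^*$.
\end{proof}

\section{Concluding remarks}\label{sec-conclude}

The graphs in Theorem~\ref{thm-counter} are very large, and it would be interesting to find the smallest counterexample. Taking $m=R=1$ in the construction gives the $15$-vertex graph with one part of size $4$, one of size $2$ and nine of size $1$. The calculation after Lemma~\ref{lem-opt} shows that $\V x=(\frac15,\frac15,0,\dots)$ satisfies $p(F',\V x)=p(F'',\V x)$ for this graph. We have not proved that this vector is a maximiser. If it is, then this graph is a counterexample as well.

Condition (C3) is the only part of Theorem~\ref{thm-main} that refers to finite graphs, and it applies only when the two equalities $\lambda(\V x;\V e^0)=\lmax$ and $\nabla_{00}\lambda(\V x)=0$ hold at a maximiser with $x_0=0$. We do not know whether (C3) can fail for an inducibility problem. If it cannot, then $p(F,\cdot)$ is perfectly stable exactly when it has no degenerate maximiser with $x_0>0$.

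\begin{thebibliography}{99}

\bibitem{AOP} J.~Acharya, A.~Orlitsky and S.~Pan, The maximum likelihood probability of unique-singleton, ternary, and length-7 patterns, \emph{Proc.\ IEEE International Symposium on Information Theory}, 2009.

\bibitem{ACN} N.~Ailon, M.~Charikar and A.~Newman, Aggregating inconsistent information: ranking and clustering, \emph{J.~ACM} 55 (2008), Article 23.

\bibitem{Six} L.~Bodn\'ar, J.~Gao, J.~Le\'on, X.~Liu, O.~Pikhurko and S.~Sun, The inducibility of 6-vertex graphs, arXiv:2606.00290.

\bibitem{BS} J.~I.~Brown and A.~Sidorenko, The inducibility of complete bipartite graphs, \emph{J.~Graph Theory} 18 (1994), 629--645.

\bibitem{CL} M.~Cicalese and G.~P.~Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch.\ Ration.\ Mech.\ Anal.} 206 (2012), 617--643.

\bibitem{Ekeland} I.~Ekeland, On the variational principle, \emph{J.~Math.\ Anal.\ Appl.} 47 (1974), 324--353.

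\bibitem{LPSS} H.~Liu, O.~Pikhurko, M.~Sharifzadeh and K.~Staden, Stability from graph symmetrisation arguments with applications to inducibility, \emph{J.~London Math.\ Soc.} 108 (2023); arXiv:2012.10731.

\bibitem{LMZ} X.~Liu, J.~Ma and T.~Zhu, The inducibility of Tur\'an graphs, arXiv:2601.10548.

\bibitem{OSVZ} A.~Orlitsky, N.~P.~Santhanam, K.~Viswanathan and J.~Zhang, On modeling profiles instead of values, \emph{Proc.\ Conference on Uncertainty in Artificial Intelligence}, 2004.

\bibitem{PST} O.~Pikhurko, J.~Slia\v can and K.~Tyros, Strong forms of stability from flag algebra calculations, \emph{J.~Combin.\ Theory Ser.~B} 135 (2019), 129--178.

\bibitem{ST} R.~H.~Schelp and A.~Thomason, A remark on the number of complete and empty subgraphs, \emph{Combin.\ Probab.\ Comput.} 7 (1998), 217--219.

\bibitem{Yuster} R.~Yuster, Inducibility in $H$-free graphs and inducibility of Tur\'an graphs, 2026.

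\bibitem{Zykov} A.~A.~Zykov, On some properties of linear complexes, \emph{Mat.\ Sbornik} 24 (1949), 163--188.

\end{thebibliography}
\end{document}
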